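\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\GG}{\mathbb G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[2]{[\![#1,#2]\!]}
\newcommand{\oseg}[2]{\mathopen{]\!]}#1,#2\mathclose{[\![}}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Inverting the cut-tree transform without lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60C05. Secondary: 05C05, 60G30, 60G55, 60J80}

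\begin{abstract}
The cut-tree of an $\R$-tree records the genealogy of the fragments created by a Poisson process of cuts. Addario-Berry, Dieuleveut and Goldschmidt showed that a stable tree can be recovered from its cut-tree, once the latter is decorated with routings. Broutin, He and Wang obtained a reconstruction for inhomogeneous continuum random trees.

We show that reconstruction requires neither a model for the tree nor the lengths in the cut-tree. For cuts falling according to length, one map recovers every $\R$-tree in a large class, up to scale, from the combinatorial shape of its routed cut-tree. A compact tree is in this class when each of its balls has infinite length. The class is optimal: every tree outside it carries a second, non-proportional metric for which the shape has an equivalent law. A single length in the cut-tree fixes the scale, and with all lengths one recovers every compact tree with a diffuse mass measure of full support. The inversion is stable: when the limiting tree is in the class, random trees converge up to scale if and only if the shapes of their routed cut-trees converge. Our method also allows cuts at branchpoints, and solves the reconstruction problem for all compact L\'evy trees.
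\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cutting and rebuilding trees}

Take a finite labelled tree and delete its edges in random order, as in the cutting procedure of Meir and Moon \cite{MM}. Each deletion splits one component in two, so the components that appear form a binary family tree. If each split is marked with the edge responsible for it, the original tree can be read off at once.

Now give the edges lengths, and delete each edge at a rate equal to its length. The marked family tree still reveals the edges, but it cannot reveal their lengths. Whatever the lengths are, every order of deletion has positive probability.

The continuum behaves differently. We shall see that if a tree branches enough, its marked family tree determines its metric up to one multiplicative constant, and we shall find exactly how much branching is needed.

\subsection{Cut-trees and reconstruction}

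Aldous and Pitman \cite{AP98} fragmented the Brownian continuum random tree (CRT) by a Poisson process of cuts on its skeleton. Following Bertoin's work on finite trees \cite{Ber}, Bertoin and Miermont \cite{BM} made the genealogy of this fragmentation into an $\R$-tree, the \emph{cut-tree}, in which the branch representing a fragment grows at a speed equal to the mass of that fragment. They proved that it is again a Brownian CRT. The corresponding results for stable trees and for inhomogeneous continuum random trees (ICRTs) are due to Dieuleveut \cite{Die} and to Broutin and Wang \cite{BW1}. The natural cutting of a general L\'evy tree is studied in \cite{ADV,AD}.

The cut-tree forgets where the pieces were attached. Broutin and Wang \cite{BW2}, building on \cite{ABH}, inverted the Brownian transform in distribution. Addario-Berry, Dieuleveut and Goldschmidt \cite{ADG} encoded the attachments by extra points of the cut-tree, which they called \emph{routings}. Their main theorem says that an $\alpha$-stable tree, $\alpha\in(1,2]$, and its cuts are almost surely determined by the routed cut-tree. The proof rests on self-similarity. They asked which other trees can be reconstructed, and whether reconstruction is stable under perturbation (Questions 3 and 7 in the arXiv version).

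The closest later work that we know of is by Broutin, He and Wang \cite{BHW}. They treat ICRTs by a method which avoids self-similarity, and suggest that it may apply to L\'evy trees. All these results concern particular laws, and start from the cut-tree as a measured metric space. Wang \cite{W} showed that the metric of a stable tree, or of an ICRT with no Brownian part, can be restored from the shapes of its sampled subtrees. This applies to cut-trees having those laws, but relies on knowing the law.

\subsection{Reconstruction from the genealogy}

We keep only the ancestral relations among the marked points of the routed cut-tree. They form a countable array of bits, which we call the \emph{routed genealogy}. Our results are as follows.

\begin{itemize}
\item One map, the same for all trees, recovers from the routed genealogy the metric and the cut times, each up to a constant factor. A single length of the cut-tree fixes the constants (Theorem~\ref{thm:main}). When cuts fall according to length, the only hypothesis is that the tree is \emph{bushy}: every arc, together with the subtrees hanging from it, has infinite length.
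\item For such cuts, bushiness is also necessary (Theorem~\ref{thm:sharp}). It can be dropped if all the lengths of the cut-tree are supplied and all fragments have positive mass (Theorem~\ref{thm:heights}).
\item For such cuts, the inversion is stable at every bushy tree (Theorem~\ref{thm:stable}).
\item Every compact L\'evy tree can be reconstructed. If its branching mechanism and total mass are known, the routed genealogy alone determines the tree and its cuts exactly (Theorem~\ref{thm:levy}). This contains the main theorem of \cite{ADG}. Our general theorem also covers all ICRTs (Theorem~\ref{thm:icrt}).
\end{itemize}

Once the cut times are known, an arc can be measured by counting the cuts on it. We claim no novelty for this step. Counts of this kind are standard for L\'evy trees \cite{DLG02}, are used in \cite{W}, and, as we understand it, underlie \cite{BHW}. In \cite{ADG} the times are found by integrating against the length measure of the cut-tree, which we have discarded.

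Our main observation is that a fragment carries its own clock. In a bushy tree, a fragment alive at time $t$ is bounded by infinitely many cuts. Given their positions, their times are essentially independent and uniform on $[0,t]$. All of them are ancestors of the fragment, so the genealogy tells us the order in which they fell. The proportion of them that precede a given ancestor is therefore the time of that ancestor divided by $t$.

\subsection{Outline}

Section~\ref{sec:setup} contains the definitions. Section~\ref{sec:general} develops the general theory: reconstruction, its converse, and stability. Section~\ref{sec:examples} treats L\'evy trees and ICRTs, and Section~\ref{sec:questions} lists some open questions.

\section{Trees and cuts}\label{sec:setup}

\subsection{Cutting an $\R$-tree}

Let $(T,d)$ be a complete separable $\R$-tree. We write $\seg xy$ for the arc from $x$ to $y$, and $\oseg xy$ for the same arc without its ends. The \emph{skeleton} is the union of the open arcs, and the \emph{length measure} is the measure on the skeleton giving mass $d(x,y)$ to $\oseg xy$. For $x\ne y$, the \emph{bush} $W(x,y)$ is the component of $T\setminus\{x,y\}$ containing $\oseg xy$. It is open, and consists of the points whose projection onto $\seg xy$ lies in $\oseg xy$.

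Let $u=(u_i,i\in\N)$ be distinct points whose span $S=\bigcup_{i,j}\seg{u_i}{u_j}$ is dense in $T$. For any $x$, every component of $T\setminus\{x\}$ then contains some $u_i$. In particular $S$ contains the skeleton, and there are countably many branchpoints. Fix a countable set $Q\subset S$ which is dense in each $\seg{u_i}{u_j}$.

Let $\lambda$ be a Borel measure on the skeleton such that
\[
\lambda(\{u_i\})=0,\qquad \lambda(\seg{u_i}{u_j})<\infty,\qquad \lambda(\oseg xy)>0
\]
for all $i,j$ and all $x\ne y$. We then call $(T,u,\lambda)$ \emph{admissible}. The length measure always qualifies.

Let $\cP$ be a Poisson process on $T\times(0,\infty)$ of intensity $\lambda\otimes\dd t$. A \emph{cut} is a point of $T$ marked by $\cP$. Write $K$ for the set of cuts, $\tau(p)$ for the time of the first mark at $p$, and $K_t=\{p\in K:\tau(p)\le t\}$. Almost surely $K$ is a subset of the skeleton which avoids $u$ and meets every open arc, $\tau$ is injective, and each $K_t\cap\seg{u_i}{u_j}$ is finite. We call any $(T,u,K,\tau)$ with these properties a \emph{configuration}. A \emph{fragment at time $t$} is a component of $T\setminus K_t$ with more than one point.

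Repeated marks at an atom of $\lambda$ have no effect, so no procedure can recover them. Recovering the cuts will always mean recovering $(K,\tau)$. The recovery of $\cP$ in \cite{ADG} should be read in the same way when $\alpha<2$.

We say that $u$ is \emph{sampled} if its terms are i.i.d.\ with some law $\mu$, independently of $\cP$. In that case $\mu$ is almost surely the limit of the empirical measures of $u$, so it is determined by $(T,u)$. Results for fixed trees apply to random trees by conditioning.

\subsection{Routings and the genealogy}

A \emph{port} is either a label $i\in\N$, based at $u_i$, or a pair $(p,D)$, based at $p$, where $p\in K$ and $D$ is a component of $T\setminus\{p\}$. We say that $(p,D)$ \emph{faces} the points of $D$. Let $F_t(i)$ be the fragment at time $t$ containing $u_i$. Let $F_t(p,D)$ be the one containing an initial portion of each open arc leading from $p$ into $D$.

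Suppose $e\ne f$ are ports based at $x$ and $y$. Let $J$ be $\seg xy$, with $x$ removed if $e$ faces $y$, and $y$ removed if $f$ faces $x$. Write $c(e,f)$ for the earliest cut in $J$ and $\tau(e,f)$ for its time, and set $\tau(e,e)=\infty$. Then
\begin{equation}\label{eq:sep}
F_t(e)=F_t(f)\ \text{ if and only if }\ t<\tau(e,f),
\end{equation}
and for such $t$ this fragment contains $c(e,f)$.

Let $\B$ be the set of finite binary words. For $i\ne j$, put $R^{ij}_0=i$ and $R^{ij}_1=j$. Given $R^{ij}_{b0}$ and $R^{ij}_{b1}$, let $I^{ij}_b$ be the open arc between their bases, and let
\[
c^{ij}_b=c(R^{ij}_{b0},R^{ij}_{b1})
\]
be the earliest cut on it. For $a\in\{0,1\}$, put $R^{ij}_{ba0}=R^{ij}_{ba}$, and let $R^{ij}_{ba1}$ be the port at $c^{ij}_b$ facing the base of $R^{ij}_{ba}$. These are the routings of \cite{ADG}. Let $\mathcal A$ be the set of \emph{addresses} $(i,j,b)$ with $b\ne\emptyset$, and write $R_a$ for the port with address $a$.

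The \emph{routed genealogy} is the array
\[
\cG=\big(\one\{\tau(R_a,R_{a'})\le\tau(R_a,R_{a''})\},\ a,a',a''\in\mathcal A\big).
\]
Let $\GG$ be the set of arrays arising from all configurations on all trees, with the product topology. When $u$ is sampled, we also define the \emph{heights}
\[
h(e,f)=\int_0^{\tau(e,f)}\mu(F_s(e))\,\dd s\in[0,\infty],
\qquad \cH=\big(h(R_a,R_{a'}),\ a,a'\in\mathcal A\big).
\]

In the cut-tree of \cite{ADG}, a port $e$ corresponds to the end of the branch which follows the fragments $F_t(e)$, and $h(e,f)$ is the height at which two such branches part. So the routed cut-tree determines $\cH$. If all fragments have positive mass, then
\begin{equation}\label{eq:GH}
\tau(e,f)\le\tau(e,g)\ \text{ if and only if }\ h(e,f)\le h(e,g),
\end{equation}
and $\cG$ is the shape of the routed cut-tree. Working with these arrays spares us any assumption that the cut-tree is compact, or that its branches are finite.

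The object to be recovered is
\[
\cX=\big(d(u_i,u_j),\ d(u_i,c^{ij}_b),\ \tau(c^{ij}_b)\ :\ i\ne j,\ b\in\B\big).
\]
It determines $(T,d,u,K,\tau)$ up to isometry, because $S$ is dense and every cut is some $c^{ij}_b$ (Lemma~\ref{lem:read}). Put $\tau_*=\tau(1,2)$. Let $\bar\cX$ be $\cX$ with all distances divided by $d(u_1,u_2)$ and all times divided by $\tau_*$.

\subsection{Hypotheses}

Write $N_t(x,y)=\#(K_t\cap\oseg xy)$. We shall use the following conditions.
\begin{itemize}
\item[(A)] For each $\eps>0$, only finitely many atoms of $\lambda$ exceed $\eps$.
\item[(B)] The tree is \emph{bushy}: $\lambda(W(x,y))=\infty$ for all $x\ne y$.
\item[(E)] The cuts are \emph{evenly spread}: for some function $\gamma$, called the \emph{gauge}, almost surely $N_t(x,y)/\gamma(t)\to d(x,y)$ as $t\to\infty$, for all $x,y\in S$.
\item[(M)] Almost surely every fragment has positive $\mu$-mass.
\end{itemize}
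Some link such as (E) between $\lambda$ and $d$ is unavoidable, since the cutting involves only $\lambda$. If $\lambda$ is the length measure, then (A) is trivial, and (E) holds with $\gamma(t)=t$ by the law of large numbers.

If $T$ is compact, (B) says that every ball has infinite $\lambda$-measure. Indeed, only finitely many of the subtrees hanging from an arc have height above any given $\eps$, so every ball contains a bush.

\begin{lem}\label{lem:mass}
If $\mu$ has full support and $L=\sup_{x,y}\lambda(\seg xy)$ is finite, then \textup{(M)} holds.
\end{lem}

\begin{proof}
Every fragment contains a fragment at an integer time, which in turn contains an arc with distinct ends in $Q$. So fix an integer $t$ and such an arc $I$. We must show that, almost surely on $\{I\cap K_t=\emptyset\}$, the fragment containing $I$ has positive mass.

This is clear if $\mu(I)>0$. Otherwise, since the bushes of disjoint subarcs of $I$ are disjoint and have positive mass, $T\setminus I$ has infinitely many components $V_n$ of positive mass. Let $V_n'$ be the set of points of $V_n$ whose path to $I$ avoids $K_t\cap V_n$. The ratios $\mu(V_n')/\mu(V_n)$ are independent, lie in $[0,1]$, and have means at least $e^{-tL}$. Hence almost surely one of them is positive.
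\end{proof}

\section{Reconstruction: general theory}\label{sec:general}

\subsection{Reading the genealogy}

For cuts $p,q$, write $p\preceq q$, and call $p$ an \emph{ancestor} of $q$, if $p$ is the earliest cut on $\seg pq$. Any two cuts have a common ancestor, namely the earliest cut on the closed arc joining them. Since $\seg p{p'}\subset\seg pq\cup\seg{p'}q$,
\begin{equation}\label{eq:chain}
\text{for } p,p'\preceq q,\qquad p\preceq p'\ \text{ if and only if }\ \tau(p)\le\tau(p').
\end{equation}

Let $\partial q$ be the set of cuts $z$ earlier than $q$ such that $\oseg qz$ contains no cut earlier than $q$. These are the cuts bounding the fragment that $q$ destroys. We list them without reference to their relative times, as follows. Among the cuts on $\oseg q{u_k}$ which are earlier than $q$, let $z(q,k)$ be the one nearest to $q$, if there is one. The points so obtained are exactly those of $\partial q$. Let $z_1(q),z_2(q),\dots$ be the distinct terms of $(z(q,k),k\ge1)$ in order of appearance. Put
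\[
r(p,q)=\one\{p\preceq q\}\,\frac{\tau(p)}{\tau(q)},\qquad
r_m(p,q)=\one\{p\preceq q\}\,\frac{\#\{k\le m:z_k(q)\preceq p\}}m,
\]
with $r_m(p,q)=0$ if $\#\partial q<m$.

We call $(i,j,b)$ a \emph{name} of $c^{ij}_b$, and use the same letter for a name and its cut. A true statement about named cuts is \emph{certified} if there is a finite set of entries of $\cG$ such that the statement holds in every configuration, on any tree, which shares those entries.

\begin{lem}\label{lem:read}
The following hold in every configuration.
\begin{enumerate}
\item The map $b\mapsto c^{ij}_b$ is a bijection from $\B$ to $K\cap\oseg{u_i}{u_j}$. Extending $b$ increases the time. The order of these cuts along the arc is given by a fixed order on $\B$.
\item For named cuts $p,q$, the truth or falsity of $p\preceq q$, and hence of $p=q$, is certified.
\item The condition $\#\partial q\ge m$ defines an open subset $O_m(q)$ of $\GG$, on which $r_m(p,q)$ is a locally constant function of $\cG$.
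\end{enumerate}
\end{lem}

\begin{proof}
The arcs $I^{ij}_{b0}$ and $I^{ij}_{b1}$ are the two halves of $I^{ij}_b\setminus\{c^{ij}_b\}$, and which of them is nearer to $u_i$ depends only on $b$. A cut $p\in\oseg{u_i}{u_j}$ lies in a nested sequence of these arcs until it is selected. Each earlier step selects a different point of the finite set $K_{\tau(p)}\cap\seg{u_i}{u_j}$. This gives (1).

For (2), write $p=c(e,f)$ and $q=c(g,g')$. We claim that
\begin{equation}\label{eq:anc}
p\preceq q\ \text{ if and only if }\ \tau(e,f)\le\tau(e,g)\text{ and }\tau(e,f)\le\tau(e,g').
\end{equation}
By \eqref{eq:sep}, the right side says that $F_s(g)=F_s(g')=F_s(e)$ for all $s<\tau(p)$. This fragment then contains both $p$ and $q$, so $p\preceq q$. Conversely, if $p\preceq q$ and $s<\tau(p)$, then $F_s(g)=F_s(g')$ contains $q$ and hence $p$, so it equals $F_s(e)$.

For (3), fix $k$, and choose $l$ so that $q\in\oseg{u_l}{u_k}$. Then $q=c^{lk}_b$ for some $b$, and this identity is certified. The end of $I^{lk}_b$ nearer to $u_k$ is either $u_k$ or $c^{lk}_{b'}$ for a proper prefix $b'$ of $b$. Which case occurs, and the value of $b'$, depend only on $b$. In the first case $z(q,k)$ does not exist, and in the second it equals $c^{lk}_{b'}$. If $\#\partial q\ge m$, then finitely many values of $k$, together with (2), certify names for $z_1(q),\dots,z_m(q)$ and the value of $r_m(p,q)$.
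\end{proof}

\subsection{The boundary of a fragment as a clock}

\begin{lem}\label{lem:infinite}
Under \textup{(B)}, almost surely $\partial q$ is infinite for every cut $q$.
\end{lem}

\begin{proof}
Almost surely $W(x,y)$ meets $K_s$ for all distinct $x,y\in Q$ and all $s>0$. Suppose that this holds, and that $\partial q$ is finite for some $q=c^{ij}_b$. Choose distinct $x,y\in Q\cap I^{ij}_b$ so that $\seg xy$ avoids the projections of the points of $\partial q$ onto $\seg{u_i}{u_j}$. Then $W(x,y)\cap\partial q=\emptyset$.

On the other hand, $W(x,y)$ contains a cut $w$ earlier than $q$. On the path from $q$ to $w$, the first cut we meet which is earlier than $q$ belongs to $\partial q$. It is not on $I^{ij}_b$, so it lies in $W(x,y)$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:clock}
Let $(T,u,\lambda)$ be admissible, and let $p,q$ be names.
\begin{enumerate}
\item Under \textup{(A)} and \textup{(B)}, $r_m(p,q)\to r(p,q)$ almost surely.
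\item If $\lambda$ has no atoms then, whether or not \textup{(B)} holds, for all $m$ and $\eps>0$,
\[
\bP\big(\#\partial q\ge m,\ |r_m(p,q)-r(p,q)|>\eps+2/m\big)\le2e^{-2m\eps^2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $q=c^{ij}_b$. Condition first on the restriction of $\cP$ to $\seg{u_i}{u_j}\times(0,\infty)$. This fixes $q$ and $t=\tau(q)$, and leaves the law of the rest of $\cP$ unchanged. Condition next on the set $K_t$. This fixes the sequence $z_k=z_k(q)$, at most two of whose terms lie on $\seg{u_i}{u_j}$.

By the marking property of Poisson processes, the times of the other terms are conditionally independent. Writing $a_k=\lambda(\{z_k\})$, their conditional laws are given by
\[
\bP(\tau(z_k)\le xt)=\frac{1-e^{-a_kxt}}{1-e^{-a_kt}},\qquad 0\le x\le1,
\]
where the right side means $x$ if $a_k=0$. Let
\[
\Phi_m(x)=\frac1m\#\{k\le m:\tau(z_k)\le xt\}.
\]
Each $z_k$ is an ancestor of $q$. So if $p\preceq q$ and $\#\partial q\ge m$, then \eqref{eq:chain} gives $r_m(p,q)=\Phi_m(r(p,q))$. It therefore suffices to control $\sup_x|\Phi_m(x)-x|$.

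Under (B) the sequence $(z_k)$ is infinite, and under (A) we have $a_k\to0$. The strong law for bounded independent variables gives $\Phi_m(x)\to x$ for rational $x$, and monotonicity makes the convergence uniform. This proves (1).

For (2), replace the times of the at most two exceptional terms by independent uniform variables on $[0,t]$. This changes $\Phi_m$ by at most $2/m$, and turns it into the empirical distribution function of $m$ independent uniform variables. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, the latter is at uniform distance more than $\eps$ from the identity with probability at most $2e^{-2m\eps^2}$.
\end{proof}

\subsection{Recovering the tree and its cuts}

We can now prove our main theorem. The maps in it do not depend on $T$, $u$, $\lambda$ or $\mu$.

\begin{thm}\label{thm:main}
There are Borel maps $\Theta$ and $\Psi$ on $\GG$ such that the following hold almost surely, for every admissible $(T,u,\lambda)$ satisfying \textup{(A)} and \textup{(B)}.
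\begin{enumerate}
\item $\Theta(\cG)=(\tau(c^{ij}_b)/\tau_*:\ i\ne j,\ b\in\B)$.
\item If \textup{(E)} holds, with any gauge, then $\Psi(\cG)=\bar\cX$.
\item If moreover $u$ is sampled, then $\cX$ is the image of $(\cG,h(1,2))$ under a Borel map depending only on the gauge.
\end{enumerate}
\end{thm}

\begin{proof}
Fix an enumeration of the names. Given a name $q$, let $p$ be the first name of a common ancestor of $q$ and $c^{12}_\emptyset$. By Lemma~\ref{lem:read}, $p$ is a locally constant function of $\cG$. By Proposition~\ref{prop:clock},
\begin{equation}\label{eq:times}
\frac{\tau(q)}{\tau_*}=\frac{r(p,c^{12}_\emptyset)}{r(p,q)}
=\lim_{m\to\infty}\frac{r_m(p,c^{12}_\emptyset)}{r_m(p,q)}.
\end{equation}
The right side, taken to be $0$ where it is undefined, defines $\Theta$.

Let $y$ be $u_j$ or one of the $c^{ij}_b$. By Lemma~\ref{lem:read}(1), $N_{t\tau_*}(u_i,y)$ is the number of words $b'$, in a fixed subset of $\B$, for which $\tau(c^{ij}_{b'})/\tau_*\le t$. It is thus a function of $\Theta(\cG)$. Under (E),
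\[
\frac{d(u_i,y)}{d(u_1,u_2)}=\lim_{t\to\infty}\frac{N_{t\tau_*}(u_i,y)}{N_{t\tau_*}(u_1,u_2)}.
\]
Together with $\Theta$, this defines $\Psi$.

Now let $u$ be sampled. Given $(\cP,u_1,u_2)$, the times $\tau(1,k)$, $k\ge3$, are i.i.d., and each exceeds $s$ with probability $\mu(F_s(1))$. The conditional mean of $\min(\tau_*,\tau(1,k))$ is therefore $h(1,2)$, which in particular is positive. Hence
\begin{equation}\label{eq:scale}
\frac{h(1,2)}{\tau_*}=\lim_{m\to\infty}\frac1m\sum_{k=3}^{m+2}\min\Big(1,\frac{\tau(c^{1k}_\emptyset)}{\tau_*}\Big).
\end{equation}
The right side is a function of $\Theta(\cG)$. So $\cG$ and $h(1,2)$ give $\tau_*$, and hence all the cut times. The distances are then $d(u_i,y)=\lim_tN_t(u_i,y)/\gamma(t)$.
\end{proof}

One number must be supplied in (3), since multiplying both $d$ and $\lambda$ by a constant does not change the law of $\cG$. If all the heights are supplied, (A) and (B) can be dropped. Here the times come from the integral formula of \cite{ADG}.

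\begin{thm}\label{thm:heights}
Let $(T,u,\lambda)$ be admissible, with $u$ sampled, and assume \textup{(E)} and \textup{(M)}. Then $\cX$ is almost surely the image of $\cH$ under a Borel map depending only on the gauge. In particular, one map reconstructs every compact $\R$-tree which carries a non-atomic $\mu$ of full support and is cut according to length.
\end{thm}

\begin{proof}
Let $e=R^{ij}_{b0}$ and $f=R^{ij}_{b1}$. By (M), the function $y(s)=\int_0^s\mu(F_v(e))\,\dd v$ is strictly increasing, so $h(e,k)>y(s)$ exactly when $\tau(e,k)>s$. Put
\[
m(y)=\lim_{n\to\infty}\frac1n\#\{k\le n:h(e,k)>y\}.
\]
The Glivenko--Cantelli theorem, applied given $(\cP,u_i,u_j)$, shows that $m(y(s))=\mu(F_s(e))$ for all $s$. A change of variables gives $\tau(c^{ij}_b)=\int_0^{h(e,f)}\dd y/m(y)$, which is a function of $\cH$. The distances follow from (E) as before. The last assertion follows from Lemma~\ref{lem:mass}.
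\end{proof}

\subsection{Bushiness is necessary}

\begin{thm}\label{thm:sharp}
Let $(T,u,\lambda)$ be admissible, where $\lambda$ is the length measure, and suppose that \textup{(B)} fails. Then there is an $\R$-tree metric $d'$ on $T$, with $d\le d'\le3d$, such that:
\begin{enumerate}
\item the matrices $(d(u_i,u_j))$ and $(d'(u_i,u_j))$ are not proportional;
\item the laws of $\cG$ for $(T,d)$ and $(T,d')$, each cut according to its own length measure, are mutually absolutely continuous.
\end{enumerate}
Thus a map which almost surely recovers $d$ up to scale from $\cG$ almost surely fails for $d'$.
\end{thm}

\begin{proof}
Choose $I=\seg xy$ whose bush $W$ has finite length. By shrinking $I$, we may assume that $I\subset\oseg{u_i}{u_j}$, and that $I$ avoids the projection of a third point $u_k$ onto $\seg{u_i}{u_j}$. Let $\pr$ be the projection onto $I$. Take a $1$-Lipschitz function $\varphi_0:I\to[0,1]$ which vanishes on the two outer thirds of $I$ but not everywhere. Put
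\[
\varphi=\varphi_0\circ\pr,\qquad \lambda'=e^{\varphi}\lambda,\qquad d'(v,w)=\lambda'(\seg vw).
\]
Then $(T,d')$ is an $\R$-tree with length measure $\lambda'$, and $\varphi=0$ outside $W$. We have $d'(u_i,u_j)>d(u_i,u_j)$, while one of $\seg{u_i}{u_k}$ and $\seg{u_j}{u_k}$ misses $W$ and keeps its length. This proves (1).

For (2), we first study the cutting of a connected set $F\subset W$ of positive length. Put $F_\emptyset=F$. Let $\xi_b$ be the first cut in $F_b$. Almost surely it is not a branchpoint, so it splits $F_b$ into two parts $F_{b0}$ and $F_{b1}$, the first being on the side of $u_1$. Reveal the $\xi_b$ in breadth-first order. Given its predecessors, $\xi_b$ has law proportional to $\lambda|_{F_b}$ in one model, and to $e^\varphi\lambda|_{F_b}$ in the other.

The oscillation of $\varphi$ on $F_b$ is at most $\lambda(F_b\cap I)$. Hoeffding's lemma states that $\log\bE e^{X}-\bE X\le\ell^2/8$ when $X$ takes values in an interval of length $\ell$. Applied to $\pm\varphi(\xi_b)$, it bounds the relative entropy of these two conditional laws, in either order, by $\lambda(F_b\cap I)^2/8$. By the chain rule, the relative entropy of the law of $(\xi_b,b\in\B)$ under $\lambda$ with respect to its law under $\lambda'$ is at most
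\begin{equation}\label{eq:entropy}
\frac18\,\bE\sum_b\lambda(F_b\cap I)^2
=\frac18\int_I\int_I\bE\,\#\{b:v,w\in F_b\}\,\lambda(\dd v)\lambda(\dd w).
\end{equation}
If $v,w\in F_b$, then $\xi_b$ is the earliest cut on the subtree spanned by $v$, $w$ and $\xi_b$. Let $L(v,w,z)$ be the length of the subtree spanned by $v,w,z$. The Mecke formula gives
\[
\bE\,\#\{b:v,w\in F_b\}\le\int_F\int_0^\infty e^{-sL(v,w,z)}\,\dd s\,\lambda(\dd z)
\le\int_F\frac{\lambda(\dd z)}{\max\{d(v,\pr z),d(w,\pr z)\}}.
\]
The integral of $1/\max(|a|,|a'|)$ over $[-\ell,\ell]^2$ is $8\ell$. So \eqref{eq:entropy} is at most $\lambda(I)\lambda(W)<\infty$. With the two models exchanged, the same bound holds up to a factor $3$, since $\lambda\le\lambda'\le3\lambda$. The two laws of $(\xi_b,b\in\B)$ are therefore equivalent.

We return to the whole tree. Fix $t$, and let $E_t$ be the event that the interiors of both outer thirds of $I$ meet $K_t$. The two laws of $\cP$ up to time $t$ are equivalent, since the intensities are equivalent and differ only on a set of finite measure. Condition on $\cP$ up to time $t$, and suppose that $E_t$ occurs.

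Call a fragment at time $t$ \emph{affected} if $\varphi$ does not vanish identically on it. Affected fragments lie in $W$. They are finite in number, because $W\cap K_t$ is finite and contains no branchpoint. For each affected fragment, record the family $(\xi_b)$ of its subsequent cuts. For the other fragments, record all of $\cP$ after time $t$. These records are independent. Those of the first kind have equivalent laws in the two models, and those of the second kind have equal laws. So their joint laws are equivalent.

The past and the records locate the earliest cut on every arc $J\subset S$. Indeed, if $J$ meets $K_t$, the past suffices. Otherwise $J$ lies in one fragment, and if that fragment is affected, the cut is the $\xi_b\in J$ with $b$ shortest. These locations determine the routings and the order $\preceq$, and hence $\cG$, by \eqref{eq:anc}.

It follows that, for each Borel set $D$, the event $\{\cG\in D\}\cap E_t$ is null in one model if and only if it is null in the other. As $t\to\infty$, $E_t$ increases to an almost sure event in both models, and (2) follows.
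\end{proof}

For example, let $T=[0,1]$, with $\mu$ and $\lambda$ both Lebesgue measure. The heights determine the tree and its sample, but the genealogy does not determine them even up to scale.

\subsection{Stability}

The bound in Proposition~\ref{prop:clock}(2) does not depend on the tree. This lets us pass to limits without assuming that the approximating trees are bushy; they may, for instance, be finite trees with edge lengths. All arrays below carry the product topology.

\begin{thm}\label{thm:stable}
Let $(T_n,d_n,u^n)$, $n\ge1$, and $(T,d,u)$ be random trees with sequences of distinct points having dense spans. Cut each according to its length measure, and suppose that $T$ almost surely satisfies \textup{(B)}.
\begin{enumerate}
\item We have $\cG_n\to\cG$ in distribution if and only if
\begin{equation}\label{eq:matrix}
\Big(\frac{d_n(u^n_i,u^n_j)}{d_n(u^n_1,u^n_2)}\Big)_{i,j}\longrightarrow
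\Big(\frac{d(u_i,u_j)}{d(u_1,u_2)}\Big)_{i,j}\quad\text{in distribution}.
\end{equation}
In that case $(\cG_n,\bar\cX_n)\to(\cG,\bar\cX)$ in distribution.
\item Suppose that all the sequences are sampled and all the trees satisfy \textup{(M)}. If $\cH_n\to\cH$ in distribution, then $(\cH_n,\cX_n)\to(\cH,\cX)$ in distribution.
\end{enumerate}
If the convergence of $\cG_n$ in \textup{(1)}, or of $\cH_n$ in \textup{(2)}, holds in probability, then so does that of $\bar\cX_n$, or of $\cX_n$, respectively.
\end{thm}

\begin{proof}
We use the following consequence of the continuous mapping theorem and \cite[Theorem 3.2]{Bil}. Suppose that $Z_n\to Z$ in distribution, that each $g_m$ is almost surely continuous at $Z$, that $g_m(Z)\to Y$ in probability, and that
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\bP(|g_m(Z_n)-Y_n|>\eps)=0\quad\text{for all }\eps>0.
\]
Then $(Z_n,Y_n)\to(Z,Y)$ in distribution, and we say that $Y$ may be \emph{adjoined}. The same holds with convergence in probability throughout, so the last sentence of the theorem needs no separate proof.

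\emph{From genealogies to trees.} Suppose $\cG_n\to\cG$. The open set $O_m(q)$ almost surely contains $\cG$, so $\bP(\cG_n\in O_m(q))\to1$. By Lemma~\ref{lem:read}(3) and Proposition~\ref{prop:clock}, we may adjoin every $r(p,q)$, using $g_m=r_m(p,q)$. The first equality in \eqref{eq:times} then lets us adjoin every $\tau(q)/\tau_*$.

Fix $i\ne j$, and let $s_m$ be the time of the $m$th cut on $\seg{u_i}{u_j}$. Then $s_m/\tau_*$ is the $m$th smallest of the numbers $\tau(c^{ij}_b)/\tau_*$ with $|b|<m$, so it is a continuous function of them. In every tree, $\Gamma_m=s_m\,d(u_i,u_j)$ is a sum of $m$ independent standard exponential variables. Since
\[
\log\big(\tau_*d(u_i,u_j)\big)=\log(m\tau_*/s_m)+\log(\Gamma_m/m),
\]
we may adjoin the left side.

The positions of the first $m$ cuts on $\seg{u_i}{u_j}$ are independent and uniform. By the Dvoretzky--Kiefer--Wolfowitz inequality, the proportion of them lying in $\seg{u_i}{c^{ij}_b}$ approximates $d(u_i,c^{ij}_b)/d(u_i,u_j)$ in probability, uniformly over all trees. This proportion depends only on the relative order of finitely many times, which are almost surely distinct. So we may adjoin these ratios too. We conclude that $(\cG_n,\bar\cX_n)\to(\cG,\bar\cX)$, which includes \eqref{eq:matrix}.

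\emph{From trees to genealogies.} The law of $\cG$ depends only on the distance matrix of $u$, and is unchanged by scaling. So it suffices to treat deterministic trees with $d_n(u^n_i,u^n_j)\to d(u_i,u_j)$ for all $i,j$. Fix finitely many entries of $\cG$, with labels at most $k$. They depend only on the cuts in the span $S_k$ of $u_1,\dots,u_k$.

Apart from finitely many points, $S_k$ is a disjoint union of open edges, indexed by the bipartitions $\{A,A^c\}$ of $\{1,\dots,k\}$ that they induce. Writing $d_{ij}=d(u_i,u_j)$, the edge indexed by $A$ has length
\[
w(A)=\tfrac12\min_{i,i'\in A,\ j,j'\in A^c}(d_{ij}+d_{i'j'}-d_{ii'}-d_{jj'})^+,
\]
and is absent if $w(A)=0$. Thus $w_n(A)\to w(A)$. For each bipartition take one unit-rate Poisson process on $(0,1)\times(0,\infty)$. Generate the cuts on the corresponding edge of $T_n$ by multiplying space by $w_n(A)$ and dividing time by $w_n(A)$, and likewise for $T$.

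Choose $t$ which is not a cut time on $S_k$, and which exceeds the times of all the finitely many cuts of $T$ used to define our entries. For large $n$, the same Poisson points have fallen by time $t$ in both trees, in the same order. The side of one cut on which a label or another cut lies is determined by their bipartitions, or by their order along a common edge. So our entries agree for large $n$. This completes the proof of (1).

\emph{Heights.} Under (M), \eqref{eq:GH} expresses $\cG$ as a function of $\cH$. We claim that this function is continuous at any configuration in which no cut is a branchpoint. Strict inequalities between heights persist in a neighbourhood. So it suffices to show that each equality $\tau(e,f)=\tau(e,g)$ between addressed ports is forced by finitely many strict inequalities.

If the common value is finite, then $f$ and $g$ are on the same side of the cut in question, so $\tau(f,g)>\tau(f,e)$. By \eqref{eq:sep}, this forces the equality in any configuration. If the value is infinite, we must force an equality of ports. For labels, this is decided by the addresses. Any other addressed port is the side of $c(e_0,e_1)$ containing $e_0$, for ports $e_0,e_1$ specified by its address. If $(e_0',e_1')$ gives the same port, then $\tau(e_0,e_0')$ and $\tau(e_1,e_1')$ both exceed $\tau(e_0,e_1)$. These two inequalities force the ports to coincide in any configuration. The claim follows.

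Hence $\cH_n\to\cH$ implies $(\cH_n,\cG_n)\to(\cH,\cG)$, and we may adjoin $\bar\cX$ and $\tau_*d(u_1,u_2)$ as above. In every tree, the $m$th average in \eqref{eq:scale} has mean square error at most $1/m$. So we may adjoin the positive variable $h(1,2)/\tau_*$. This gives $\tau_*$, then $d(u_1,u_2)$, and finally $\cX$.
\end{proof}

For sampled sequences, convergence in distribution of the distance matrices is convergence in distribution for the Gromov--Prokhorov topology \cite{GPW}. Convergence of routed cut-trees as marked spaces implies $\cH_n\to\cH$. Part (2) therefore gives a positive answer to a version of Question 7 of \cite{ADG}, for the Brownian CRT among other trees. In this version the perturbations must themselves be cut-trees, and the conclusion holds in probability.

\section{The case of L\'evy trees and ICRTs}\label{sec:examples}

\subsection{L\'evy trees}

Let
\[
\psi(x)=ax+\beta x^2+\int_0^\infty(e^{-xr}-1+xr)\,\pi(\dd r),
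\]
where $a,\beta\ge0$ and $\int(r\wedge r^2)\,\pi(\dd r)<\infty$. Assume that $\int^\infty\dd x/\psi(x)<\infty$, which is the condition for compactness. Under the excursion measure $\bN$, the $\psi$-L\'evy tree has a root $\varrho$ and a mass measure $\sigma\mu$. Here $\sigma$ is the total mass, and $\mu$ is a non-atomic probability measure of full support, carried by the leaves. We use the following facts.

\begin{itemize}
\item[(L1)] The tree is a continuous image of $[0,\sigma]$, coded by an excursion of the L\'evy process with exponent $\psi$. Its branchpoints $x$ of infinite degree correspond to the jumps $\Delta_x$ of the excursion. The function $v(\eps)=\bN(\text{height}>\eps)$ satisfies $\int_{v(\eps)}^\infty\dd x/\psi(x)=\eps$. The number of subtrees at $x$ of height above $\eps$ is asymptotic to $\Delta_xv(\eps)$ as $\eps\to0$. See \cite[Section 4]{DLG05}.
\item[(L2)] Let $U$ have law $\mu$. Under $\sigma\cdot\bN$, given $d(\varrho,U)$, the forests grafted on $\seg\varrho U$ form a Poisson process with intensity $\mathbf Q=2\beta\bN+\int r\pi(\dd r)\bP_r$ per unit length. Here $\bP_r$ is the law of a Poisson forest of intensity $r\bN$, so that it is attached at a point with $\Delta_x=r$. The quantity $n(\eps)=\mathbf Q(\text{mass}>\eps)$ is finite, and tends to infinity as $\eps\to0$. See \cite[Theorem 4.5]{DLG05} and \cite[Section 2]{AD}.
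\item[(L3)] The quantity $2\beta d(\varrho,y)+\sum_{x\in\oseg\varrho y}\Delta_x$ is bounded over $y\in T$. Indeed, it is at most the sum of the total masses of the exploration process and its dual at a time coding $y$, and both processes are c\`adl\`ag \cite[Section 3.1]{DLG02}.
\end{itemize}

We sample $u$ from $\mu$ and, as in \cite{AD}, cut according to
\[
\lambda=2\beta\cdot\text{length}+\sum_x\Delta_x\delta_x.
\]
For $\psi(x)=x^\alpha$, this is the cutting used in \cite{ADG}.

\begin{thm}\label{thm:levy}
The following hold $\bN$-almost everywhere.
\begin{enumerate}
\item The triple $(T,u,\lambda)$ is admissible and satisfies \textup{(A)}, \textup{(B)}, \textup{(M)} and \textup{(E)}, with gauge $\psi'(t)-\psi'(0)$. In particular $\bar\cX=\Psi(\cG)$, where $\Psi$ does not depend on $\psi$.
\item $\cX$ is the image of $(\cG,\sigma)$ under a measurable map depending only on $\psi$.
\end{enumerate}
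For the $\alpha$-stable tree of unit mass, $\alpha\in(1,2]$, $\cX$ is almost surely a function of $\cG$ alone.
\end{thm}

\begin{proof}
By (L2), the cuts falling on $\seg\varrho{u_i}$ form a Poisson process in space and time. The expected number per unit length up to time $t$ is
\[
2\beta t+\int(1-e^{-rt})\,r\pi(\dd r)=\psi'(t)-\psi'(0),
\]
which tends to infinity. The law of large numbers gives the limit in (E) for subarcs whose ends have rational heights, and monotonicity extends it to all subarcs. Every arc of $S$ is a union of at most two such subarcs, so (E) holds. In particular, $\lambda$ charges every open arc.

Condition (A) holds because the coding excursion is c\`adl\`ag. With (L3), this shows that $\lambda$ is bounded on arcs. Admissibility follows, and Lemma~\ref{lem:mass} gives (M).

To prove (B), suppose first that $\beta=0$. Then $\int_0^1r\pi(\dd r)=\infty$, so the jumps of the excursion have infinite sum on every time interval. A bush is open, so it contains the image of such an interval, and has infinite $\lambda$-measure. Suppose next that $\beta>0$. Since $\psi(x)=O(x^2)$ at infinity, $v(\eps)\ge c/\eps$ for small $\eps$, and so $\int_0^1v(\eps)\,\dd\eps=\infty$. By (L2), the heights of the trees grafted on any subarc of $\seg\varrho{u_i}$ have infinite sum. Every arc contains such a subarc, so every bush has infinite length. This proves (1).

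For (2), note that $\bar\cX$ and $\sigma$ give the tree up to scale, with its mass measure. By (L2) and the law of large numbers, the number of points of $\oseg{u_1}{u_2}$ carrying a forest of mass above $\eps$ is asymptotic to $d(u_1,u_2)\,n(\eps)$. This determines $d$, and (L1) then determines $\lambda$.

It remains to find $\tau_*$. Let $S_k$ be the span of $u_1,\dots,u_k$, so that $\lambda(S_k)\to\infty$. Given $(T,u)$, the sequence $\#(K_t\cap S_k)$ has independent increments in $k$, each with variance at most its mean. By (A), its mean is asymptotic to $t\lambda(S_k)$. Kolmogorov's criterion gives
\[
\#(K_t\cap S_k)/\lambda(S_k)\longrightarrow t
\]
almost surely for rational $t$, and hence for all $t$. The set $K_{\tau_*}$ is known from $\bar\cX$, so this limit yields $\tau_*$.

When $\psi(x)=x^\alpha$, the tree conditioned on its mass is a rescaled copy of the tree of unit mass. Rescaling multiplies $d$ and $\lambda$ by constants and does not affect $\cG$. The last assertion therefore follows from (2).
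\end{proof}

\subsection{Inhomogeneous continuum random trees}

Let $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\sum_{i\ge0}\theta_i^2=1$, with $\theta_0>0$ or $\sum_i\theta_i=\infty$. We use Blanc-Renaudie's version \cite{BR} of the construction in \cite{AP00}. Let $X_i$, $i\ge1$, be independent exponential variables of rates $\theta_i$, and define a measure on $[0,\infty)$ by
\[
\lambda=\theta_0^2\,\dd x+\sum_{i\ge1}\theta_i\delta_{X_i}.
\]
It is locally finite and has infinite total mass. Given $\lambda$, let $(Y_k,Z_k)$, with $Y_1<Y_2<\cdots$, be a Poisson process of intensity $\one\{z\le y\}\,\dd y\,\lambda(\dd z)$. Starting from $[0,Y_1]$, glue each $(Y_k,Y_{k+1}]$ at $Z_k$, and take the completion.

The normalised restrictions of $\lambda$ to $[0,l]$ converge weakly, as $l\to\infty$, to a non-atomic measure $\mu$ of full support \cite[Theorem 3.1]{BR}. The points $u_k=Y_k$ may be taken as the sample from $\mu$ \cite{AP00}. Cutting according to $\lambda$ is the procedure of \cite{BW1}.

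\begin{thm}\label{thm:icrt}
Almost surely the ICRT is admissible and satisfies \textup{(A)}, \textup{(B)}, \textup{(M)} and \textup{(E)}, with gauge $\gamma(t)=\theta_0^2t+\sum_{i\ge1}\theta_i(1-e^{-\theta_it})$. Hence $\bar\cX=\Psi(\cG)$, where $\Psi$ does not depend on $\theta$. Given $\theta$, the pair $(\cG,h(1,2))$ determines $\cX$.
\end{thm}

\begin{proof}
Condition (A) is clear. A bush $W$ is open, so
\[
\liminf_{l\to\infty}\lambda(W\cap[0,l])/\lambda([0,l])\ge\mu(W)>0,
\]
which gives (B).

For $0\le x<y$, the number of points of $K_t$ in the interval $(x,y)$ is a sum of a Poisson variable and independent indicators. Its mean is
\[
\theta_0^2t(y-x)+\sum_{i\ge1}(e^{-\theta_ix}-e^{-\theta_iy})(1-e^{-\theta_it})\sim(y-x)\gamma(t),
\]
since $\theta_i\to0$ and $\gamma(t)\to\infty$. Its variance is at most its mean. Apply Chebyshev's inequality and the Borel--Cantelli lemma at the times when $\gamma(t)$ is a perfect square. By monotonicity, the count is almost surely asymptotic to $(y-x)\gamma(t)$, for all $x<y$ at once. Every arc of $S$ is a finite union of bounded intervals, so (E) and admissibility follow.

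For (M), fix an integer $t$, and generate $\cP$ on the half-line independently of $(Y_k,Z_k)$, given $\lambda$. The probability that $[n,n+1]$ contains an atom of $\lambda$ belonging to $K_t$ is at most $t\sum_{i\ge1}\theta_i^2e^{-\theta_in}$. This tends to zero, so it is summable along a subsequence. The other points of $K_t$ form a homogeneous Poisson process. Hence infinitely many intervals $[n,n+1]$ miss $K_t$.

Let $I$ be an interval with rational ends. Given $(\lambda,\cP)$, the points $Y_k>\sup I$ with $Z_k\in I$ form a Poisson process of rate $\lambda(I)>0$. Some unit interval missing $K_t$ therefore contains two of them, and so some uncut branch $(Y_k,Y_{k+1}]$ is glued to $I$. Every fragment at time $t$ contains such an interval $I$, and hence a sample point. There are countably many fragments at time $t$, and the sample almost surely avoids those of mass zero. This proves (M). The remaining assertions follow from Theorem~\ref{thm:main}.
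\end{proof}

\section{Questions and perspectives}\label{sec:questions}

For cuts falling according to length, Theorems~\ref{thm:main} and \ref{thm:sharp} settle when the genealogy determines the metric. We leave the following questions open.

\begin{enumerate}
\item When (B) fails, for which functions $\varphi$ do $\lambda$ and $e^\varphi\lambda$ give equivalent laws for $\cG$? This is already of interest for $T=[0,1]$.
\item Condition (A) makes the times on the boundary of a fragment asymptotically uniform. Can the ratios of the cut times be recovered without it?
\item What replaces Theorem~\ref{thm:stable} when cuts fall at branchpoints? One would expect to need a form of (E) which is uniform along the sequence.
\item The genealogies in the forest-fire model at the end of \cite{ADG} are not defined by Poisson cutting, and Theorem~\ref{thm:stable} does not cover them. Does convergence up to scale still pass from those genealogies to the trees?
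\end{enumerate}

\end{document}
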